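\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
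\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\begin{center}
\Large\textbf{Action-angle variables, bound states and scattering for the
hyperbolic van Diejen dynamics with five coupling parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the classical hyperbolic $n$-particle van Diejen system with all five
real coupling parameters. We give a Hermitian $n\times n$ Lax matrix and
determine exactly when the flow is complete. In every such case we find the
range of the spectral invariants, construct action-angle variables and compute
the scattering map, which is factorized even in the presence of bound states.
A single trigonometric inequality decides whether bound states occur. When they
do not, the system is a globally self-dual pure soliton system. We also confirm
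two conjectures of Pusztai and G\"orbe.
\end{abstract}

\tableofcontents

\section{Introduction}
The van Diejen systems \cite{vD1,vD2} extend the Ruijsenaars--Schneider models
\cite{RS} to the root system $BC_n$. Their hyperbolic version has five coupling
parameters. For the translation invariant models, Ruijsenaars \cite{R88} derived
global action-angle variables, self-duality and factorized scattering from a
commutation relation for the Lax matrix, and one would like to have the same
results for the van Diejen systems. The one-particle problem without bound
states was solved in \cite{R08}. For arbitrary $n$, Pusztai and G\"orbe \cite{PG}
found a Lax pair, a projection method and the temporal asymptotics of a
two-parameter subfamily. Pusztai \cite{P} then proved self-duality and
factorized scattering for that subfamily.

More is known on the algebraic side. Chalykh \cite{C} constructed Lax pairs for
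all couplings. For generic complex couplings, Chalykh and Ryan \cite{CR}
identified a completion of the complexified phase space with a character variety
of the four-punctured sphere, and integrated the flows on it. To our knowledge,
it has remained open which real systems have complete flows, where the spectrum
of the Lax matrix lies, and how the particles scatter. We answer these questions
without any genericity assumption. The answer involves two phenomena absent from
the two-parameter family, namely incomplete flows and bound states.

The phase space and its symplectic form are
\be
 P=\{(\lambda,\theta)\in\bR^{2n}\mid \lambda_1>\dots>\lambda_n>0\},
 \qquad \omega=\sum_a\dd\lambda_a\wedge\dd\theta_a,
\ee
so that $\{\lambda_a,\theta_b\}=\delta_{a,b}$. The indices $a,b,c$ run over
$1,\dots,n$, the indices $j,l$ run over $\pm1,\dots,\pm n$, and
$\lambda_{-a}=-\lambda_a$. Fix $\gamma\in\bR^4$ and $\mu\in\bR$ with
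$\sin\mu\neq0$; for $\sin\mu=0$ the particles do not interact. Put
\be
 v(x)=\frac{\sinh(x+\ri\mu)}{\sinh x},\qquad
 w(x)=\frac{4\prod_{r=1}^4\sinh(x+\ri\gamma_r)}{\sinh^2 2x},\qquad
 \Pi_j=\prod_{l\neq\pm j}v(\lambda_j-\lambda_l).
\ee
With $V_j=w(\lambda_j)\Pi_j$, $u_a=|V_aV_{-a}|^{1/2}$ and
$\sigma=\sum_r\gamma_r$, the Hamiltonian is
\be
 H=\sum_a u_a\cosh\theta_a-\frac12\sum_jV_j
   +\cos(\sigma+(n-1)\mu)\frac{\sin n\mu}{\sin\mu}.
\label{H}
\ee
Up to an additive constant, $2H$ is van Diejen's Hamiltonian $H_1$ as recalled in
\cite[Section 5.1]{PG}, with $\mu=g$ and
$\gamma=(g_0,g_0',g_1+\pi/2,g_1'-\pi/2)$. The dual couplings $\hat\gamma$ and two
numbers $S$, $\hat S$ are defined by
\be
 \hat\gamma=\frac12\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1
 \end{bmatrix}\gamma,\qquad
 S=\prod_r\sin\gamma_r,\qquad \hat S=\prod_r\sin\hat\gamma_r.
\ee
We call $\gamma$ \emph{admissible} if $S\leq0$ and at most one of the numbers
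$\sin\gamma_r$ vanishes.

The paper is organized as follows. Section \ref{SEC_prel} normalizes the
couplings and collects some linear algebra in $U(n,n)$. In Section \ref{SEC_alg}
we define the Lax matrix, and Theorem \ref{THM_spec} locates its spectrum. In
Section \ref{SEC_dyn} we prove that the flow is complete if and only if $\gamma$
is admissible (Theorem \ref{THM_complete}), and we derive the Lax equation and a
projection method for all real couplings (Theorem \ref{THM_Lax}). Our main
results, valid for every admissible $\gamma$, are in Section \ref{SEC_aa}.
Theorem \ref{THM_aa} gives the exact range of the spectrum, together with
action-angle variables. Theorem \ref{THM_scatt} describes the asymptotics of
every trajectory and gives the factorized scattering map. By Theorem
\ref{THM_pure}, bound states are absent precisely when $\hat S\leq0$, and then
the action-angle map is a global duality between the couplings $\gamma$ and
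$\hat\gamma$. Otherwise, for normalized couplings, the largest possible number of
bound particles is $\min\{n,\lceil\hat\gamma_4/\mu\rceil\}$. Section
\ref{SEC_disc} treats the two Lax matrices conjectured in \cite{PG}.

\section{Preliminaries}
\label{SEC_prel}

\subsection{The coupling parameters}
Let $G$ be a rational function of $e^{2x}$ with finite limits $G(\pm\infty)$ as
$\Real x\to\pm\infty$, whose poles $x_s$ (mod $\ri\pi$) are simple, with residues
$c_s$. We shall repeatedly use the expansion
\be
 G(x)=G(+\infty)+\sum_sc_s\big(\coth(x-x_s)-1\big),\qquad
 2\sum_sc_s=G(+\infty)-G(-\infty).
\label{pf}
\ee
Define
\be
 q(x)=\prod_a(\cosh2x-\cosh2\lambda_a),\qquad
 \Pi(x)=\frac{q(x+\ri\mu)}{q(x)}=\prod_lv(x-\lambda_l).
\ee
The function $\Pi$ has the limits $e^{\pm2\ri n\mu}$, and its residue at
$\lambda_j$ is $\ri\sin\mu\,v(2\lambda_j)\Pi_j$. It equals $1$ at the zeros of
$\sinh(2x+\ri\mu)$, because $x+\ri\mu\equiv-x$ there. Let
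$S'=\prod_r\cos\gamma_r$. The function $w(x)(\Pi(x)-1)/v(2x)$ has poles only at
$\lambda_j$, $0$ and $\ri\pi/2$, with residues
\[
 \ri\sin\mu\,V_j,\qquad \frac{2S(\Pi(0)-1)}{\ri\sin\mu},\qquad
 \frac{2S'(\Pi(\ri\pi/2)-1)}{\ri\sin\mu}.
\]
Hence \eqref{pf} brings \eqref{H} to the known product form
\be
 H=\sum_au_a\cosh\theta_a-\frac{S(\Pi(0)-1)+S'(\Pi(\ri\pi/2)-1)}{\sin^2\mu},
\label{H2}
\ee
where $\Pi(0)=\prod_a(1+\sin^2\mu/\sinh^2\lambda_a)$ and
$\Pi(\ri\pi/2)=\prod_a(1-\sin^2\mu/\cosh^2\lambda_a)$. For real $x$,
\be
 |v(x)|^2=1+\frac{\sin^2\mu}{\sinh^2x},\qquad
 |w(x)|^2=\frac{16\prod_r(\sinh^2x+\sin^2\gamma_r)}{\sinh^42x}.
\label{mod}
\ee

We shall mostly work with the combinations
\be
 \tau=\gamma_1+\gamma_2,\qquad \hb=\gamma_1-\gamma_2,\qquad
 \beta=\gamma_3+\gamma_4,\qquad \alpha=\gamma_3-\gamma_4.
\ee
Passing from $\gamma$ to $\hat\gamma$ exchanges $\beta$ and $\hb$, and fixes
$\alpha$ and $\tau$. The addition formulae give
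\[
 4\hat S=(\cos\beta-\cos\tau)(\cos\alpha-\cos\hb)
 =2-\sum_r\sin^2\gamma_r+2S-2S'.
\]
Thus $H$, $\hat S$ and admissibility are unchanged by permutations of the
$\gamma_r$, by an even number of sign changes, and by the translations $\pi\ell$
with $\ell\in\bZ^4$ and $\sum_r\ell_r$ even. These maps generate the affine Weyl
group of type $D_4$; compare \cite{R04}. Also, $H$ depends on $\mu$ only through
$\sin^2\mu$. We may therefore move $\gamma$ into the alcove
$\gamma_1\geq\gamma_2\geq\gamma_3\geq|\gamma_4|$, $\gamma_1+\gamma_2\leq\pi$, and
arrange that
\be
 0<\mu\leq\pi/2,\qquad \alpha,\beta,\hb\geq0,\qquad
 \alpha+\beta+\hb\leq\tau\leq\pi.
\label{norm}
\ee
Such couplings are called \emph{normalized}. They are admissible if and only if
$\gamma_3>0\geq\gamma_4$, that is, $\alpha>0$ and $\alpha\geq\beta$. In that case
$\hat S$ has the same sign as
\be
 \phi_*=\hat\gamma_4=(\hb-\alpha)/2<\pi/2.
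\ee
Normalization and admissibility are assumed only where we say so.

\subsection{Linear algebra in $U(n,n)$}
Equip $\cV=\bC^{2n}$ with the Hermitian form $\ip{x}{y}=\sum_j\bar x_{-j}y_j$ of
signature $(n,n)$, and $\bC^n$ with its standard scalar product. Adjoints are
denoted by $\dagger$. For a self-adjoint operator $N$ on $\cV$, we write $N\geq0$
if $\ip{x}{Nx}\geq0$ for all $x$.

Consider self-adjoint operators $M,N$ on $\cV$ and a map $E\colon\bC^n\to\cV$,
with columns $E_a$, such that
\be
 M^2=\sin^2\beta,\qquad E^\dagger E=2\sin\alpha,\qquad N^2=\sin^2\hb.
\ee
Then the following operators belong to $U(n,n)$:
\be
\begin{gathered}
 A=\cos\beta+\ri M,\qquad T=e^{\ri\alpha}-\ri EE^\dagger,\qquad
 B=\cos\hb+\ri N,\\
 X=AT,\qquad Y=TB,\qquad U=ATB.
\end{gathered}
\ee
We call $\cQ=(M,E,N,f)$ a \emph{quadruple} if, in addition, the vector $f\in\cV$
satisfies
\be
 e^{\ri\mu}U+e^{-\ri\mu}U^\dagger=2\cos(\tau-\mu)-2\sin\mu\,ff^\dagger,
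 \qquad Uf=\rho f,\qquad \rho=e^{\ri\tau+2\ri(n-1)\mu}.
\label{comm}
\ee
These equations are a real form of those defining the character variety in
\cite[Section 3.3]{CR}, written so that they remain useful for degenerate
couplings. To a quadruple we attach the Hermitian $n\times n$ matrices
\be
 L=\cos\alpha\cos\hb+\half E^\dagger NE,\qquad
 \hat L=\cos\alpha\cos\beta+\half E^\dagger ME.
\label{L}
\ee
From $TE=e^{-\ri\alpha}E$ and $E^\dagger T=e^{-\ri\alpha}E^\dagger$ we obtain,
with $\Sigma=(Y-Y^{-1})/2\ri$,
\be
 (Y+Y^{-1})E=2EL,\qquad E^\dagger\Sigma E=2(L\cos\alpha-\cos\hb).
\label{YE}
\ee

For $g\in U(n,n)$ and $K\in U(n)$, the quadruple $(gMg^{-1},gEK,gNg^{-1},gf)$ is
called \emph{equivalent} to $\cQ$. The \emph{dual} of $\cQ$ is
$(\bar N,\bar E,\bar M,\bar f)$. Passing to the dual replaces
\be
 (X,Y,U,L,\hat L)\quad\text{by}\quad
 (\bar Y^{-1},\bar X^{-1},\bar U^{-1},\overline{\hat L},\bar L),
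\label{dual}
\ee
so the dual is a quadruple for the couplings $\hat\gamma$. This operation
corresponds to Sahi's duality \cite{Sahi}; see \cite{CR}. It shows that
\eqref{YE} and the next lemma remain true with $(N,B,Y,L,\hb)$ replaced by
$(M,A,X,\hat L,\beta)$.

\begin{LEMMA}
\label{LEM_planes}
Let $L=\diag(\xi_1,\dots,\xi_n)$, and assume one of the following:
\begin{itemize}
\item[(a)] $\xi_a>\max\cos(\hb\pm\alpha)$ for all $a$;
\item[(b)] $N\geq0$, $\sin\alpha>0$ and $\sin\hb>0$.
\end{itemize}
Then $\cV$ is an orthogonal sum of $Y$-invariant planes $\cV_a\ni E_a$ of
signature $(1,1)$, and on $\cV_a$ we have $\det Y=1$ and $Y=\xi_a+\ri\Sigma$. In
case (b) we also have $\xi_a\geq\cos(\hb-\alpha)$, and if equality holds, then
$Y$ is diagonalizable on $\cV_a$.
\end{LEMMA}

\begin{proof}
The pairs $(E_a,NE_a)$ are mutually orthogonal, and the Gram determinant of the
$a$th pair is $-4(\xi_a-\cos(\hb-\alpha))(\xi_a-\cos(\hb+\alpha))$. When it is
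negative, let $\cV_a$ be the span of the pair. This plane is invariant under $T$
and $B$. On it $N$ is traceless and $EE^\dagger$ has rank one and trace
$2\sin\alpha$, so $\det T=\det B=1$. Hence $Y+Y^{-1}$ is a scalar on $\cV_a$,
equal to $2\xi_a$ by \eqref{YE}. This settles case (a).

In case (b) put $s=\sin\hb$. Then $N-s=(N-s)N(N-s)/2s^2\geq0$, and
\[
 0\leq\ip{E_a}{(N-s)E_a}=2\big(\xi_a-\cos(\hb-\alpha)\big).
\]
For the indices with strict inequality, define $\cV_a$ as before. For the other
indices $E_a$ is a positive vector with $NE_a=sE_a$, so
$YE_a=e^{\ri(\hb-\alpha)}E_a$. The orthogonal complement of these planes and
vectors is negative definite and $N$-invariant. On it $T=e^{\ri\alpha}$, and
$N=-s$ because $N\geq0$; thus $Y=e^{-\ri(\hb-\alpha)}$ there. Pairing an
orthogonal basis of the complement with the remaining vectors $E_a$ gives the
missing planes.
\end{proof}

\section{Algebraic properties of the Lax matrix}
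\label{SEC_alg}

\subsection{Construction of the Lax matrix}
Bound states will correspond to imaginary positions of the dual particles, so we
allow for these at once. Until Section \ref{SEC_aa} the reader may take $k=0$. We
say that $\lambda\in\bC^n$ has \emph{type $k$} if
\[
 \lambda_1>\dots>\lambda_{n-k}>0,\qquad
 \lambda_a=\ri\phi_a\ \ (a>n-k),\qquad 0<\phi_{n-k+1}<\dots<\phi_n<\pi/2.
\]
A \emph{frame} of type $k$ is a basis $(e_j)$ of $\cV$ whose only non-zero
products are $\ip{e_{\pm a}}{e_{\mp a}}=1$ for $a\leq n-k$ and
$\ip{e_{\pm a}}{e_{\pm a}}=\pm1$ for $a>n-k$. Fix such a frame. For
$F=\sum_jF_je_j$ we write $F_j^\dagger=\ip{F}{e_j}$. The operator
$\Lambda=\diag(\lambda_j)$ satisfies $\Lambda^\dagger=-\Lambda$. Put
\be
 z_j=-\ri\,\frac{\cosh(2\lambda_j+\ri\tau)-\cos\hb}{\sinh2\lambda_j}\,\Pi_j,
 \qquad
 \zeta_j=\ri\,\frac{\cosh(2\lambda_j-\ri\alpha)-\cos\beta}{\sinh2\lambda_j}.
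\label{z}
\ee
Then $z_az_{-a}\zeta_a\zeta_{-a}=V_aV_{-a}$. For $a\leq n-k$ we have
$z_{-a}=\bar z_a\neq0$ and $\zeta_{-a}=\bar\zeta_a\neq0$. We assume that
\be
 \sinh(\ri\mu+\lambda_j+\lambda_l)\neq0\ \text{ for all }j,l,\qquad
 \pm z_{\pm a}>0\ \text{ and }\pm\zeta_{\pm a}>0\ \text{ for }a>n-k,
\label{cond}
\ee
which is automatic for $k=0$. For
$\theta\in\Theta_k=\bR^{n-k}\times(\ri\bR/2\pi\ri\bZ)^k$ define $F,\eps\in\cV$ by
\be
\begin{aligned}
 F_a&=e^{\theta_a/2}|z_a|^{1/2},& F_{-a}&=\bar z_a/F_a,&
 \eps_{-a}&=|\zeta_a|^{1/2},\ \ \eps_a=\zeta_a/\eps_{-a}&&(a\leq n-k),\\
 F_a&=e^{\theta_a}|z_a|^{1/2},& F_{-a}&=|z_{-a}|^{1/2},&
 \eps_{\pm a}&=\pm|\zeta_{\pm a}|^{1/2}&&(a>n-k).
\end{aligned}
\label{F}
\ee
In both cases
\be
 F_jF_j^\dagger=z_j,\qquad \eps_j\eps_j^\dagger=\zeta_j,\qquad
 F_{\pm a}F_{\mp a}^\dagger\,\eps_{\mp a}\eps_{\pm a}^\dagger=u_ae^{\pm\theta_a}.
\label{FF}
\ee
Now let $E_a=\eps_ae_a+\eps_{-a}e_{-a}$ and $f=e^\Lambda F$, define $M$ by the
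requirement $X=e^{2\Lambda}$, and set
\be
 N_{j,l}=\frac{\ri\sin\mu\,F_jF_l^\dagger}{\sinh(\ri\mu+\lambda_j+\lambda_l)}
 +\delta_{j,l}\,d(\lambda_j),\qquad
 d(x)=\ri\,\frac{\cos\hb\cosh(2x+\ri\mu)-\cos(\tau-\mu)}{\sinh(2x+\ri\mu)}.
\label{N}
\ee
We denote these data by $\cQ(\lambda,\theta)$. Our \emph{Lax matrix} is the
corresponding matrix $L$ of \eqref{L}. It is real analytic on $P$.

\begin{PROPOSITION}
\label{PROP_model}
$\cQ(\lambda,\theta)$ is a quadruple with $\hat L=\diag(\cosh2\lambda_a)$ and
$\tr L=H$.
\end{PROPOSITION}

\begin{proof}
The identity $\zeta_a+\zeta_{-a}=2\sin\alpha$ gives $E^\dagger E=2\sin\alpha$. On
the span of $e_{\pm a}$, the operator $A=XT^{-1}\in U(n,n)$ has determinant $1$
and trace
\[
 2e^{-\ri\alpha}\cosh2\lambda_a
 +\ri(e^{2\lambda_a}\zeta_a+e^{-2\lambda_a}\zeta_{-a})=2\cos\beta.
\]
Hence $A+A^\dagger=2\cos\beta$, which gives $M=M^\dagger$ and $M^2=\sin^2\beta$.
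The formula for $\hat L$ follows from $(X+X^{-1})E=2E\hat L$.

The matrix \eqref{N} is the unique solution of the linear equation
\be
 e^{\ri\mu}X(\cos\hb+\ri N)+e^{-\ri\mu}(\cos\hb-\ri N)X^{-1}
 =2\cos(\tau-\mu)-2\sin\mu\,ff^\dagger.
\label{Syl}
\ee
Taking adjoints shows that $N=N^\dagger$, so \eqref{Syl} is the first relation in
\eqref{comm}. Next, \eqref{pf} gives
\be
 \psi(x):=\frac{\cosh(2x+\ri\tau)-\cos\hb}{\sinh(2x+\ri\mu)}\big(\Pi(x)-1\big)
 =\psi_\infty-\sin\mu\sum_lz_l\big(\coth(x-\lambda_l)-1\big),
\label{psi}
\ee
where $\psi_\infty=e^{\ri\mu}\rho-e^{\ri(\tau-\mu)}$. Since
$\psi(-\infty)=-\bar\psi_\infty$, we also get
$\sin\mu\,\ip{f}{f}=-\Real\psi_\infty$. At $x=-\lambda_j-\ri\mu$ the function
$\Pi$ vanishes, and \eqref{psi} becomes
\be
 \frac{e^{2\lambda_j+\ri\mu}\cos(\tau-\mu)-\cos\hb}{\sinh(2\lambda_j+\ri\mu)}
 -\sin\mu\sum_l\frac{e^{\ri\mu+\lambda_j+\lambda_l}\,z_l}
 {\sinh(\ri\mu+\lambda_j+\lambda_l)}=e^{\ri\mu}\rho.
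\label{linsys}
\ee
By \eqref{N} the left-hand side equals $e^{\ri\mu}(Uf)_j/f_j$, so $Uf=\rho f$.
Applying \eqref{Syl} to $f$ now gives $U^\dagger f=\bar\rho f$. Thus $U$ commutes
with $ff^\dagger$, and therefore with $U^\dagger$. It follows that
\[
 B^\dagger B=U^\dagger U=UU^\dagger=XB^\dagger BX^{-1}.
\]
So $B^\dagger B$ is diagonal. It fixes $f$, whose components are non-zero, whence
$B^\dagger B=1$ and $N^2=\sin^2\hb$.

To compute the trace, consider
\[
 R(x)=d(x)\frac{q'(x)}{q(x)}-\frac{\ri\,\psi(x)}{\sinh(2x+\ri\mu)}.
\]
At the zeros of $\sinh(2x+\ri\mu)$ we have $\Pi=1$ and $\Pi'=-2q'/q$, so the
poles of the two terms cancel there. The residue of $R$ at $\lambda_j$ is
$N_{j,j}$, and $R(\pm\infty)=2\ri n\cos\hb$. By \eqref{pf},
\[
 \sum_jN_{j,j}=0,\qquad \sum_jN_{j,j}\coth(\lambda_j-x)=2\ri n\cos\hb-R(x).
\]
We use this at $x=0$ and $x=\ri\pi/2$, together with
\begin{gather*}
 R(0)=-2\ri\sin\gamma_1\sin\gamma_2\frac{\Pi(0)-1}{\sin^2\mu},\qquad
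 R(\ri\pi/2)=-2\ri\cos\gamma_1\cos\gamma_2\frac{\Pi(\ri\pi/2)-1}{\sin^2\mu},\\
 \zeta_j=\sin\alpha+\ri\sin\gamma_3\sin\gamma_4\coth\lambda_j
 +\ri\cos\gamma_3\cos\gamma_4\tanh\lambda_j.
\end{gather*}
It follows that $n\cos\alpha\cos\hb+\half\sum_j\zeta_jN_{j,j}$ is the
$\theta$-independent term of \eqref{H2}. By \eqref{FF}, the off-diagonal entries
contribute $\sum_au_a\cosh\theta_a$ to $\half\tr(NEE^\dagger)$. Hence $\tr L=H$.
\end{proof}

The form \eqref{N} is stable under Gaussian elimination. Indeed, let $a\leq n-k$
and $j,l\neq\pm a$. The identity
$\sinh(\ri\mu+x)\sinh(\ri\mu+y)-\sinh(\ri\mu)\sinh(\ri\mu+x+y)=\sinh x\sinh y$
shows that $N_{j,l}-N_{j,-a}N_{a,l}/N_{a,-a}$ is obtained from \eqref{N} by the
substitution
\be
 F_j\mapsto F_j/v(\lambda_j-\lambda_a),\qquad
 F_l^\dagger\mapsto F_l^\dagger/v(\lambda_l+\lambda_a).
\label{Schur}
\ee
In particular, the Cauchy matrix
\be
 \ip{e_{-a}}{Ne_{-b}}
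 =\frac{\ri\sin\mu\,F_a\bar F_b}{\sinh(\ri\mu+\lambda_a-\lambda_b)}
 \qquad(a,b\leq n-k)
\label{Cauchy}
\ee
is positive definite. Its pivots, the quotients of consecutive leading principal
minors, are $|F_a|^2\prod_{c<a}|v(\lambda_c-\lambda_a)|^{-2}$.

\begin{LEMMA}
\label{LEM_pos}
At every point of $P$ we have $N\geq0$.
\end{LEMMA}

\begin{proof}
The span $W$ of $e_{-1},\dots,e_{-n}$ is isotropic, and $\ip{\cdot}{N\cdot}$ is
positive definite on it. Hence $\cV=W\oplus NW$. For $x,y\in W$ we have
$\ip{x+Ny}{N(x+Ny)}=\ip{x}{Nx}+\sin^2\hb\,\ip{y}{Ny}\geq0$.
\end{proof}

\subsection{The duality map}

\begin{LEMMA}
\label{LEM_normal}
Every quadruple with $\hat L>1$ is equivalent to $\cQ(p)$ for a unique $p\in P$,
by a unique equivalence. In a continuous (analytic) family of such quadruples,
both vary continuously (analytically).
\end{LEMMA}

\begin{proof}
Diagonalize $\hat L$, with eigenvalues $\cosh2\lambda_a$ and
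$\lambda_1\geq\dots\geq\lambda_n>0$. The dual of Lemma \ref{LEM_planes}(a) gives a
frame of type $0$ in which $X=e^{2\Lambda}$ and $E_a=\eps_ae_a+\eps_{-a}e_{-a}$.
The relation $E^\dagger E=2\sin\alpha$ and the dual of the second formula in
\eqref{YE} determine the sum and the difference of $\eps_{\pm a}\eps_{\pm a}^\dagger$.
They give $\eps_j\eps_j^\dagger=\zeta_j$.

Suppose that $Xe=xe$ and $\ip{f}{e}=0$ for some $e\neq0$. By \eqref{Syl}, the
invertible operator $e^{\ri\mu}X-e^{-\ri\mu}x^{-1}$ maps $Be$ to a multiple of
$e$. Thus $Be=be$, with $b=e^{\pm\ri\hb}$. Now \eqref{comm} gives
$e^{\ri\mu}xb+(e^{\ri\mu}xb)^{-1}\in[-2,2]$, which contradicts $|x|\neq1$. So no
eigenvector of $X$ is orthogonal to $f$. Therefore the $\lambda_a$ are distinct,
and $F=e^{-\Lambda}f$ has non-zero components.

By \eqref{Syl}, $N$ has the form \eqref{N}. The equation $Uf=\rho f$ then says
that the numbers $F_lF_l^\dagger$ solve the linear system \eqref{linsys}. Its
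matrix is an invertible Cauchy matrix, so $F_lF_l^\dagger=z_l$. We are still free
to change the phase of $E_a$ and to replace $(e_a,e_{-a})$ by
$(ce_a,\bar c^{-1}e_{-a})$. There is exactly one way to achieve $F_a>0$ and
$\eps_{-a}=|\zeta_a|^{1/2}$, and then \eqref{F} defines $\theta_a$. All the
eigenvalues involved are simple, which gives the last assertion.
\end{proof}

Let $\lambda_n$ and all the gaps $\lambda_a-\lambda_{a+1}$ tend to infinity. Then
$N_{j,l}\to0$ for $l\neq\pm j$, while $N_{\pm a,\pm a}\to\pm\ri\cos\hb$ and
$\zeta_{\pm a}\to\sin\alpha\pm\ri\cos\alpha$. Consequently
\be
 L\to\diag(\cosh\theta_1,\dots,\cosh\theta_n),
\label{free}
\ee
locally uniformly in $\theta$ and together with the $\theta$-derivatives. In
particular, the open set $P_0=\{p\in P\mid L(p)>1\}$ is non-empty.

From now on, a hat on $\cQ$, $H$, $P_0$, $z_j$, $w$, etc.\ indicates the object
built with the couplings $\hat\gamma$. For $p\in P_0$, Lemma \ref{LEM_normal}
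shows that the dual of $\cQ(p)$ is equivalent to a unique $\hat\cQ(\hl,\hth)$.
This defines an analytic diffeomorphism
\be
 \Psi\colon P_0\to\hat P_0,\qquad (\lambda,\theta)\mapsto(\hl,\hth),
\label{Psi}
\ee
whose inverse is $\hat\Psi$. The eigenvalues of $L(p)$ are $\cosh2\hl_a$.

\begin{LEMMA}
\label{LEM_res}
Put $\hat q(x)=\det(\cosh2x-L)$. At every point of $P$ we have
$\det(y-Y)=\det(y^2-2yL+1)$ and
\be
 \frac{\cosh(2x+\ri\tau)-\cos\beta}{\sinh(2x+\ri\mu)}
 \Big(\frac{\hat q(x+\ri\mu)}{\hat q(x)}-1\Big)
 =\psi_\infty-2\sin\mu\,\ip{f}{Y(e^{2x}-Y)^{-1}f}.
\label{key}
\ee
Moreover, the spectrum of $L$ is invariant under the time reversal
$\theta\mapsto-\theta$.
\end{LEMMA}

\begin{proof}
On $P_0$ the first identity follows from Lemma \ref{LEM_planes}(a), and
\eqref{key} is \eqref{psi} for the dual quadruple, rewritten by means of
\eqref{dual}. Both identities extend to the connected manifold $P$ by
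analyticity.

Let $J$ be diagonal with $J_{\pm a}=z_a/|z_a|$. By \eqref{F} we have
$F_j^\dagger(\theta)=J_jF_j(-\theta)$, so the transpose of $N(\theta)$ is
$JN(-\theta)J^{-1}$. The matrix $T$ is symmetric, is independent of $\theta$ and
commutes with $J$. Hence the transpose of $Y(\theta)$ is $JB(-\theta)TJ^{-1}$,
which is conjugate to $Y(-\theta)$.
\end{proof}

\subsection{Location of the spectrum}
In this subsection the couplings are normalized and admissible. Let $\Delta$ be
the set of those $\xi\in\bR^n$ with $\xi_1>\dots>\xi_n>-1$ that satisfy the
following condition. Write each $\xi_a\leq1$ as $\cos2\phi_a$ with
$0\leq\phi_a<\pi/2$, and put $\phi_{n+1}=\phi_*+\mu$. For each such $a$ we require
\be
 \phi_{a+1}-\phi_a\geq\mu,\qquad\text{with strict inequality if }\phi_a=0.
\label{gap}
\ee
If $\phi_*\leq0$, this simply means that $\xi_n>1$. Gap conditions of this kind
are familiar from the trigonometric models \cite{R95}. We shall need the estimate
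\be
 \cos\beta-\cos(\tau+2\phi)>0\qquad\text{for }|\phi|\leq\max\{\phi_*,0\},
\label{cospos}
\ee
which holds because \eqref{norm} and $\alpha>0$ give
$\beta<\tau+2\phi<2\pi-\beta$.

\begin{THEOREM}
\label{THM_spec}
For every $p\in P$, the decreasingly ordered spectrum $\xi(p)$ of $L(p)$ belongs
to $\Delta$. In particular, it is simple.
\end{THEOREM}

\begin{proof}
The set $\cG=\{p\in P\mid\xi(p)\in\Delta\}$ contains $P_0$. We show that it is
closed and open.

If $\phi_*\geq0$, then Lemma \ref{LEM_planes}(b) applies on all of $P$, by Lemma
\ref{LEM_pos}, and gives $\xi_n\geq\cos2\phi_*$. If $\phi_*<0$, then Lemma
\ref{LEM_planes}(a) applies on the closure of $\cG$. In either case, let $f^{(a)}$
be the component of $f$ in $\cV_a$. The right-hand side of \eqref{key} equals
\be
 \psi_\infty-\sin\mu\sum_a
 \frac{(\xi_a-e^{-2x})\ip{f^{(a)}}{f^{(a)}}+\ri\ip{f^{(a)}}{\Sigma f^{(a)}}}
 {\cosh2x-\xi_a}.
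\label{key2}
\ee
If $|\xi_a|\leq1$, then $\det\Sigma=\xi_a^2-1\leq0$ on $\cV_a$, so the form
$\ip{\cdot}{\Sigma\,\cdot}$ is semidefinite on this plane. Its sign can be read
from $\ip{E_a}{\Sigma E_a}=2(\xi_a\cos\alpha-\cos\hb)$. For $\phi_*>0$ we have
$\alpha<\pi/2$, and this number is at least $2\sin\alpha\sin2\phi_*>0$. Thus
\be
 \Sigma\geq0\ \text{ and }\ \Sigma\neq0\ \text{ on }\cV_a
 \qquad(\phi_*>0,\ \xi_a\leq1).
\label{sign}
\ee
If $\phi_*<0$ and $\xi_a=1$, the number is negative, so $\Sigma\leq0$ on $\cV_a$.
If $\phi_*=0$ and $\xi_a=1$, then $\Sigma=0$ on $\cV_a$ by the last assertion of
Lemma \ref{LEM_planes}.

\emph{The set $\cG$ is closed.} Let $p$ lie in its closure. By continuity, the
eigenvalues smaller than $1$ satisfy \eqref{gap}. At a point $x>0$, neither the
prefactor in \eqref{key} nor $\hat q(x+\ri\mu)$ vanishes, while \eqref{key2} has
at most a simple pole. So the eigenvalues greater than $1$ are simple.

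Suppose that $1$ is an eigenvalue of multiplicity $r\geq1$. At $x=0$ the prefactor
is non-zero by \eqref{cospos}. The function $\hat q(x+\ri\mu)$ has at most a
simple zero there, since the eigenvalues below $1$ are simple and exceed $-1$.
Hence the left-hand side of \eqref{key} has a pole of order at least $2r-1$. The
pole of \eqref{key2} has order at most $2$, so $r=1$, say $\xi_a=1$. Comparing the
coefficients of $x^{-2}$ gives
\be
 \ip{f^{(a)}}{\Sigma f^{(a)}}
 =2(\cos\beta-\cos\tau)\prod_{c\neq a}\frac{\cos2\mu-\xi_c}{1-\xi_c}.
\label{thr}
\ee
If $\phi_*\leq0$, then $\xi_c>1$ for all $c\neq a$. The right-hand side is then
positive, contradicting $\Sigma\leq0$. So $\phi_*>0$, and \eqref{sign} applies. If
the left-hand side vanished, $f^{(a)}$ would lie in the kernel of the non-zero
nilpotent self-adjoint operator $\Sigma|_{\cV_a}$, which is an isotropic line.
Then \eqref{key2} would have no pole at $0$, a contradiction. Thus \eqref{thr} is
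positive. For $a<n$, all the factors with $c\neq a+1$ are positive, and we conclude
that $\phi_{a+1}>\mu$. For $a=n$ this inequality just says $\phi_*>0$. Hence
$p\in\cG$.

\emph{The set $\cG$ is open.} This is clear for $\phi_*\leq0$, so let $\phi_*>0$
and $p\in\cG$. The inequality $\phi_n\leq\phi_*$ holds wherever $\xi_n\leq1$. It
remains to treat an index $a<n$ with $\phi_{a+1}-\phi_a=\mu$ at $p$; then
$\phi_a>0$. Near $p$, by \eqref{sign}, the eigenvector of $Y$ with eigenvalue
$e^{2\ri\phi_a}$ is a positive vector. The residue of \eqref{key} at $\ri\phi_a$
therefore gives
\[
 \frac{\cos\beta-\cos(\tau+2\phi_a)}{\sin2\phi_a}
 \prod_{c\neq a}\frac{\cos(2\phi_a+2\mu)-\xi_c}{\xi_a-\xi_c}\geq0.
\]
The first factor is positive by \eqref{cospos}. Since $\cos(2\phi_a+2\mu)$ is close
to $\xi_{a+1}$, so are the factors with $c\neq a+1$. Hence
$\cos(2\phi_a+2\mu)\geq\xi_{a+1}$, which is \eqref{gap}.
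\end{proof}

\section{Analyzing the dynamics}
\label{SEC_dyn}
In this section the couplings are again arbitrary.

\subsection{The completeness criterion}

\begin{THEOREM}
\label{THM_complete}
The Hamiltonian vector field of $H$ is complete if and only if $\gamma$ is
admissible. In that case the sets $\{p\in P\mid H\leq C,\ \lambda_1\leq C\}$ are
compact, and $\ddot\lambda$ is bounded along every trajectory.
\end{THEOREM}

\begin{proof}
Let $\gamma$ be admissible. As $S\leq0$, the last term of \eqref{H2} is bounded
below. So $\sum_au_a\cosh\theta_a$ is bounded on $\{H\leq C\}$. Since at most one
$\sin\gamma_r$ vanishes, \eqref{mod} gives $|w(x)|\geq c\coth x$ for $x>0$, with
some $c>0$. Thus $\theta$ is bounded on $\{H\leq C\}$, and $\lambda_n$ and the gaps
$\lambda_a-\lambda_{a+1}$ are bounded away from zero. This proves the compactness,
and it bounds $\dot\lambda_a=u_a\sinh\theta_a$ and $\ddot\lambda_a$. Completeness
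follows.

Now suppose that $\gamma$ is not admissible, and write
\[
 H=\cE+H',\qquad \cE=u_n(\cosh\theta_n-1).
\]
If two of the $\sin\gamma_r$ vanish, then $w$ is regular at $0$. If $S>0$, then
$V_n=\lambda_n^{-2}G$, where $G$ is analytic and takes positive values at
$\lambda_n=0$. In this case
\be
 |V_n|-\Real V_n=\frac{\lambda_n^{-2}(\Imag G)^2}{|G|+\Real G}
\label{cancel}
\ee
is smooth up to $\lambda_n=0$. Fix a closed ball $\cK$ in the phase space of the
first $n-1$ particles. In both cases there is a constant $C$ that bounds $|H'|$,
and the gradients of $H'$ and $\ln u_n$ along $\cK$, uniformly on $\cK$ for all
small $\lambda_n$.

Start at the center of $\cK$, with $\lambda_n=\epsilon$, $\theta_n<0$ and
$\cE=2C+1$. As long as the first $n-1$ particles stay in $\cK$, conservation of
energy gives $\cE\geq1$. So $\theta_n$ stays negative and
$-\dot\lambda_n\geq\cE\geq1$. The speed in $\cK$ is at most
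$C(1+\cE)\leq2C|\dot\lambda_n|$, so the total displacement is at most
$2C\epsilon$. For small $\epsilon$ the ball is never left, and the solution ceases
to exist by the time $\epsilon$.
\end{proof}

\subsection{Lax representation and the projection method}
For a real polynomial $h$ put $H_h=\tr h(L)$ and
$h^\sharp(Z)=\half(Z-Z^{-1})\,h'\big(\half(Z+Z^{-1})\big)$. Consider the two flows
\be
\begin{aligned}
 X\text{-twist:}\quad&\cQ\mapsto(M,E,gNg^{-1},gf),&g&=e^{th^\sharp(X)},\\
 Y\text{-twist:}\quad&\cQ\mapsto(gMg^{-1},E,N,gf),&g&=e^{-th^\sharp(Y)}.
\end{aligned}
\ee
In both cases $g\in U(n,n)$ and $U\mapsto gUg^{-1}$, so quadruples go to
quadruples. Duality exchanges the two twists. They are twist flows in the sense of
Goldman \cite{G}; for the complex van Diejen flows see \cite{CR}. The $X$-twist
replaces $F$ by $gF$. Hence, up to equivalence, it acts on $\cQ(\lambda,\theta)$ by
\be
 \lambda\mapsto\lambda,\qquad
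 \theta_a\mapsto\theta_a+2t\sinh(2\lambda_a)\,h'(\cosh2\lambda_a).
\label{shift}
\ee
The proof of the next theorem adapts Wolpert's argument for the Fenchel--Nielsen
coordinates \cite{W1,W2}, which combines a reciprocity law with a reflection.

\begin{THEOREM}
\label{THM_Lax}
On $P_0$ we have $\omega=\sum_a\dd\hth_a\wedge\dd\hl_a$. On all of $P$ the
functions $H_h$ are in involution, the flow of $H_h$ is the $Y$-twist, and
\be
 \{L,H_h\}=[L,\cB_h]
\label{Lax}
\ee
with an analytic map $\cB_h\colon P\to\mathfrak u(n)$. Along a trajectory of $H$,
the numbers $\cosh2\lambda_a(t)$ are the eigenvalues of the Hermitian matrix
\be
 \cos\alpha\cos\beta+\half E^\dagger e^{-\ri t\Sigma}Me^{\ri t\Sigma}E,
\label{proj}
\ee
where $E$, $M$ and $\Sigma$ are evaluated at the initial point.
\end{THEOREM}

\begin{proof}
Work on $P_0$, and put $\Xi=h_1^\sharp(X)$ and $\Upsilon=h_2^\sharp(Y)$. Along the
$X$-twist defined by $h_1$, the function
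$\tr h_2(L)=\half\tr h_2(\half(Y+Y^{-1}))$ has the derivative
\[
 \half\tr(\Upsilon Y^{-1}\dot Y)=\half\tr\big(\Xi(B\Upsilon B^{-1}-\Upsilon)\big).
\]
Along the $Y$-twist defined by $h_2$, the function $\tr h_1(\hat L)$ has the
derivative
\[
 \half\tr(\Xi\dot XX^{-1})=\half\tr\big(\Xi(A\Upsilon A^{-1}-\Upsilon)\big).
\]
As $B=T^{-1}Y$ and $A=XT^{-1}$, both equal
$\half\tr(\Xi(T^{-1}\Upsilon T-\Upsilon))$. The polynomials are arbitrary, so
\eqref{shift} and its dual give
\be
 \Big(\frac{\partial\hl_b}{\partial\theta_a}\Big)_{\lambda}
 =\Big(\frac{\partial\lambda_a}{\partial\hth_b}\Big)_{\hl}.
\label{recip}
\ee

Let $I=(\tr L,\dots,\tr L^n)$. By \eqref{free}, the analytic function
$\det(\partial I/\partial\theta)$ is not identically zero. So $(\lambda,\hl)$ are
local coordinates on a dense open subset of $P_0$. In these coordinates, inverting
the matrices in \eqref{recip} gives
$\partial\theta_a/\partial\hl_b=\partial\hth_b/\partial\lambda_a$. Therefore the
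antisymmetric part of
\[
 (\partial\theta/\partial\lambda)_{\hl}
 =-(\partial I/\partial\theta)^{-1}\,\partial I/\partial\lambda
\]
is locally a function of $\lambda$ alone. Its entries are quotients of analytic
functions on $P$, so it is globally independent of $\theta$. By Lemma
\ref{LEM_res} it is odd in $\theta$, and hence it vanishes. The same argument for
$\hat\gamma$ shows that $(\partial\hth/\partial\hl)_\lambda$ is symmetric. Thus
$\sum_a(\theta_a\dd\lambda_a+\hth_a\dd\hl_a)$ is closed, which is the first
assertion.

It follows that on $P_0$ the functions $H_h$ commute and generate the $Y$-twists.
By Lemma \ref{LEM_normal}, each $Y$-twist defines an analytic local flow on the
whole of $P$, so both statements extend to $P$. The choice $h(x)=x$ gives
\eqref{proj}. Finally, the $Y$-twist does not change $L$, and the equivalence that
restores the normal form replaces $L$ by $K(t)^{-1}LK(t)$. This proves
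\eqref{Lax} with $\cB_h=\dot K(0)$.
\end{proof}

\section{Action-angle variables and scattering}
\label{SEC_aa}
Throughout this section the couplings are normalized and admissible. By Theorem
\ref{THM_complete}, this covers every Hamiltonian \eqref{H} with a complete flow.

\subsection{Range of the spectral invariants}
Let $D_k$ be the set of vectors $\hl$ of type $k$ with $(\cosh2\hl_a)_a\in\Delta$.
Writing $\hl_a=\ri\phi_a$ for $a>n-k$, this means that
\be
 \phi_{a+1}-\phi_a\geq\mu\quad(n-k<a<n),\qquad \phi_n\leq\phi_*\quad(\text{if }k\geq1).
\label{Dk}
\ee
The set $D_k$ is convex. It is non-empty if and only if $k=0$ or
$(k-1)\mu<\phi_*$. Let $D_k^\circ$ be the dense subset where the inequalities
\eqref{Dk} are strict. Let $P_k$ and $P_k^\circ$ be the subsets of $P$ where the
spectrum of $L$ is $(\cosh2\hl_a)_a$ with $\hl$ in $D_k$ and $D_k^\circ$,
respectively. By Theorem \ref{THM_spec} these sets are open, and $P$ is the
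disjoint union of the $P_k$ and the \emph{threshold set} $\{\det(L-1)=0\}$. The
union of the $P_k^\circ$ is dense, since its complement lies in the zero set of the
analytic function
\[
 \det(L-1)\det(L-\cos2\phi_*)
 \prod_{a<b}\big(\xi_a^2+\xi_b^2-2\xi_a\xi_b\cos2\mu-\sin^22\mu\big),
\]
which is positive on $P_0$.

\begin{THEOREM}
\label{THM_aa}
The spectrum of $L$ maps $P$ onto $\Delta$. For each $k$ with $D_k\neq\emptyset$
there is a continuous surjection $\Phi_k\colon D_k\times\Theta_k\to P_k$ with the
following properties.
\begin{itemize}
\item[(i)] At the point $(\lambda,\theta)=\Phi_k(\hl,\hth)$, the eigenvalues of $L$
are $\cosh2\hl_a$, and
\be
 H(\lambda,\theta)=\sum_a\cosh2\hl_a,\qquad
 \hat H(\hl,\hth)=\sum_a\cosh2\lambda_a.
\label{HH}
\ee
\item[(ii)] The flow of $H_h$ fixes $\hl$ and adds
$2t\sinh(2\hl_a)h'(\cosh2\hl_a)$ to $\hth_a$. Time reversal acts by
$\hth\mapsto-\hth$.
\item[(iii)] $\Phi_k$ restricts to an analytic diffeomorphism
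$D_k^\circ\times\Theta_k\to P_k^\circ$, and there
$\Phi_k^*\omega=\sum_a\dd\hth_a\wedge\dd\hl_a$.
\end{itemize}
\end{THEOREM}

\begin{proof}
\emph{Step 1: the dual quadruples.} On $D_k^\circ$ we have
$\mu<|\phi_a\pm\phi_c|<\pi-\mu$ for $a\neq c$, so $\hat\Pi_{\pm a}>0$ for
$a>n-k$. For these indices
\[
 \pm\hat z_{\pm a}
 =\frac{\cos\beta-\cos(\tau\pm2\phi_a)}{\sin2\phi_a}\,\hat\Pi_{\pm a}>0,\qquad
 \pm\hat\zeta_{\pm a}=\frac{\cos(\alpha\mp2\phi_a)-\cos\hb}{\sin2\phi_a}>0,
\]
by \eqref{cospos} and $\phi_a<\phi_*$. So \eqref{cond} holds for $\hat\gamma$,
except that $\sinh(\ri\mu+2\hl_j)$ may vanish. Where it does, $\hat\Pi_j=1$, and
the poles of the two terms of the diagonal entry in \eqref{N} cancel. Hence
$\hat\cQ(\hl,\hth)$ is analytic on $D_k^\circ\times\Theta_k$.

On $D_k$, an off-diagonal denominator in \eqref{N} vanishes only when
$\{j,l\}=\{a,-(a+1)\}$ and $\phi_{a+1}-\phi_a=\mu$. Both $\hat z_a$ and
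$\hat z_{-(a+1)}$ contain the factor $\sin(\phi_{a+1}-\phi_a-\mu)$, so by
\eqref{F} the numerator cancels this zero. Thus $\hat\cQ$ extends to a continuous
family of quadruples on $D_k\times\Theta_k$, and Proposition \ref{PROP_model}
remains valid for it.

\emph{Step 2: the map $\Phi_k$.} Let $O_k$ be the relatively open subset of
$D_k\times\Theta_k$ where the Lax matrix of $\hat\cQ$ is greater than $1$. On $O_k$,
by Lemma \ref{LEM_normal}, the dual of $\hat\cQ(\hl,\hth)$ is equivalent to
$\cQ(p)$ for a unique $p=\Phi_k(\hl,\hth)$. The map $\Phi_k$ is continuous and
satisfies (i). Consider a sequence in $O_k$ that converges in
$D_k\times\Theta_k$. By \eqref{HH}, $H$ and $\lambda_1$ are bounded on its image.
By Theorem \ref{THM_complete}, the smallest eigenvalue $\cosh2\lambda_n$ of the
Lax matrix of $\hat\cQ$ stays away from $1$. Hence $O_k$ is closed, so it is either
empty or all of $D_k\times\Theta_k$.

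Conversely, let $p\in P_k^\circ$ and consider the dual of $\cQ(p)$. By Lemma
\ref{LEM_planes} and \eqref{sign}, its operator $X$ is $\diag(e^{2\hl_j})$ in a
frame of type $k$. As in Lemma \ref{LEM_normal} we have
$\eps_j\eps_j^\dagger=\hat\zeta_j$. Comparing \eqref{key} with \eqref{psi} gives
$F_jF_j^\dagger=\hat z_j$. Equation \eqref{Syl} determines the off-diagonal entries
of $N$, and $Uf=\rho f$ determines the diagonal ones. For $a>n-k$ there is a unique
choice of the phases of $e_{\pm a}$ and $E_a$ that produces the form \eqref{F}, and
the other indices are treated as before. So this quadruple is equivalent to
$\hat\cQ(\hl,\hth)$ for a unique $(\hl,\hth)$, depending analytically on $p$.

Consequently, if $P_k^\circ\neq\emptyset$, then $O_k=D_k\times\Theta_k$, and
$\Phi_k$ maps $D_k^\circ\times\Theta_k$ diffeomorphically onto $P_k^\circ$. Any
point of $P_k$ is a limit of points of $P_k^\circ$. Their real angles $\hth_a$ are
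bounded by \eqref{HH}, so a subsequence of their coordinates converges. Thus
$\Phi_k$ is onto $P_k$.

\emph{Step 3: flows and the symplectic form.} On $P_k^\circ$, the first statement
of (ii) follows from Theorem \ref{THM_Lax} and \eqref{shift}. In particular, the
Hamiltonian vector field of $\hl_a$ is $\partial/\partial\hth_a$. Time reversal
fixes $\hl$ and $\hat H$, and reverses Poisson brackets. Since
\[
 \{\hat H,\hl_a\}=\hat u_a\sinh\hth_a,\qquad
 \{\{\hat H,\hl_a\},\hl_a\}=\hat u_a\cosh\hth_a,
\]
it sends $\hth$ to $-\hth$. By continuity, (ii) holds on all of
$D_k\times\Theta_k$. The form $\Phi_k^*\omega-\sum_a\dd\hth_a\wedge\dd\hl_a$ is
closed, and its contraction with each $\partial/\partial\hth_a$ vanishes. So it is
pulled back from $D_k^\circ$. Time reversal both fixes it and changes its sign,
which proves (iii).

\emph{Step 4: crossing the thresholds.} We know that $P_0^\circ=P_0$ is non-empty.
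Suppose that $P_k^\circ\neq\emptyset$, and let $\xi\in\Delta$ have $\xi_m=1$, where
$m=n-k\geq1$. Take $\hl_m=\epsilon\to0^+$ and $\cosh2\hl_c=\xi_c$ for $c\neq m$,
and put $p_\epsilon=\Phi_k(\hl,0)$. Then $\hat V_m=\epsilon^{-2}G(\epsilon)$, where
$G$ is analytic and, by \eqref{gap},
\[
 G(0)=\hat S\prod_{c\neq m}\frac{\cos2\mu-\xi_c}{1-\xi_c}>0.
\]
As in \eqref{cancel}, $\hat H(\hl,0)$ remains bounded. By \eqref{HH} and Theorem
\ref{THM_complete}, the points $p_\epsilon$ accumulate at some $p\in P$, whose
spectrum is $\xi$. The eigenvalue $\xi_m$ is an analytic function on $P$, and (ii)
gives
\[
 \{\{\hat H,\xi_m\},\xi_m\}(p_\epsilon)=4\sinh^2(2\epsilon)\,\hat u_m\to16G(0)\neq0.
\]
Thus $\dd\xi_m(p)\neq0$, and there are points near $p$ with $\xi_m<1$. So
$P_{k+1}$ is non-empty, and by density so is $P_{k+1}^\circ$. A point $\xi$ of the
above kind exists precisely when $D_{k+1}\neq\emptyset$. Induction on $k$ completes
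the proof.
\end{proof}

\subsection{Temporal asymptotics}
We need a variant of the spectral asymptotics in \cite[Appendix A]{R88} that
allows for a bounded block.

\begin{LEMMA}
\label{LEM_graded}
Let $G(t)$ be a bounded family of Hermitian $n\times n$ matrices. Suppose that its
upper left $m\times m$ block tends to a positive definite matrix with pivots
$\pi_1,\dots,\pi_m$, and let $G'(t)$ be the Schur complement of this block. Let
$\Gamma(t)=\diag(s_1,\dots,s_m,1,\dots,1)$ with $s_a/s_{a+1}\to\infty$ for $a<m$
and $s_m\to\infty$. Then the $m$ largest eigenvalues of $\Gamma G\Gamma$ are
$s_a^2(\pi_a+o(1))$, and the others differ from those of $G'$ by $o(1)$.
\end{LEMMA}

\begin{proof}
Gaussian elimination gives $G=W\diag(\pi_1+o(1),\dots,\pi_m+o(1),G')W^*$. Here $W$
is bounded, is unit lower triangular, and differs from the identity only in its
first $m$ columns. Hence $\Gamma W\Gamma^{-1}\to1$. Now apply Ostrowski's theorem
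\cite[Theorem 4.5.9]{HJ}: a congruence by an invertible matrix $Z$ multiplies each
ordered eigenvalue of a Hermitian matrix by a number between the extreme
eigenvalues of $ZZ^*$.
\end{proof}

Let $\eta(x)=\half\ln(1+\sin^2\mu/\sinh^2x)$, taken holomorphic on $\Real x>0$ and
real on the real axis. For $\hl\in D_k$ and $m=n-k$ define
\be
\begin{aligned}
 \delta_a&=\ln|\hat w(\hl_a)|+\sum_{c\neq a}\eta(\hl_a+\hl_c)
 +\sum_{c>a}\eta(\hl_a-\hl_c)-\sum_{c<a}\eta(\hl_c-\hl_a)&&(a\leq m),\\
 \delta_b&=\sum_{a\leq m}\big(\eta(\hl_a+\hl_b)-\eta(\hl_a-\hl_b)\big)&&(b>m).
\end{aligned}
\label{delta}
\ee
The $\delta_a$ are real and the $\delta_b$ are imaginary.

\begin{THEOREM}
\label{THM_scatt}
Consider the trajectory starting at $\Phi_k(\hl,\hth)$, and let $m=n-k$. As
$t\to\pm\infty$, the particles with $a\leq m$ move asymptotically freely:
\be
 \theta_a(t)\to\theta_a^\pm=\pm2\hl_a,\qquad
 \lambda_a(t)-t\sinh\theta_a^\pm\to\lambda_a^\pm=\half(\delta_a\pm\hth_a).
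\label{asy}
\ee
The coordinates of the last $k$ particles differ by $o(1)$ from those of the
bounded trajectory of the $k$-particle system with actions $\hl_b$ and initial
angles $\hth_b^\pm=\hth_b\pm\delta_b$ $(b>m)$. Thus the scattering map has the
factorized form
\be
 \theta_a^+=-\theta_a^-,\qquad \lambda_a^+=-\lambda_a^-+\delta_a,\qquad
 \hth_b^+=\hth_b^-+2\delta_b.
\ee
On a trajectory in the threshold set, with $\xi_m=1$, the first $m-1$ particles
escape linearly in time, $\lambda_m(t)=\ln|t|+O(1)$, and the other particles stay
bounded.
\end{THEOREM}

\begin{proof}
By time reversal it suffices to let $t\to+\infty$. In this proof $E$, $N$, $F$,
$\eps$, $f$ and $X$ refer to the dual of the initial quadruple, which we take in
the form $\hat\cQ(\hl,\hth)$. By \eqref{proj}, the numbers
$2\cosh2\lambda_a(t)-2\cos\alpha\cos\beta$ are the eigenvalues of the Gram matrix
\be
 \ip{E_a(t)}{NE_b(t)},\qquad E_a(t)=e^{-t(X-X^{-1})/2}E_a.
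\label{Gram}
\ee
For $a\leq m$ put $s_a=e^{t\sinh2\hl_a}$. Then $E_a(t)/s_a\to\eps_{-a}e_{-a}$,
while $E_b(t)$ is bounded for $b>m$. Lemma \ref{LEM_graded}, the pivots of
\eqref{Cauchy}, and \eqref{FF} give
\[
 e^{2\lambda_a(t)}s_a^{-2}\to
 \hat u_ae^{\hth_a}\prod_{c<a}|v(\hl_c-\hl_a)|^{-2}=e^{\hth_a+\delta_a}.
\]
This is the second limit in \eqref{asy}.

Up to $o(1)$, the Schur complement in Lemma \ref{LEM_graded} is the Gram matrix of
the vectors $E_b(t)$, $b>m$, for the form obtained from $\ip{\cdot}{N\cdot}$ by
eliminating $e_{-1},\dots,e_{-m}$. By \eqref{Schur}, this form is given by
\eqref{N} with
\[
 F_j'=F_j\Big/\prod_{a\leq m}v(\hl_j-\hl_a)\qquad(|j|>m).
\]
The products $F_j'F_j'^\dagger$ are exactly the functions $\hat z_j$ of the
$k$-particle system. Also,
\[
 F_b'\overline{F_{-b}'}=F_b\bar F_{-b}\prod_{a\leq m}e^{-2\eta(\hl_a-\hl_b)}
\]
has the phase $e^{\hth_b+\delta_b}$. So we have obtained the matrix \eqref{Gram} of
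the $k$-particle system with the angles $\hth_b^+$. This identity of matrices,
derived under \eqref{cond}, extends to all of $D_k$ by continuity. It proves the
assertion on the positions of the last $k$ particles.

If a function tends to zero and has a bounded second derivative, then its first
derivative tends to zero. By Theorem \ref{THM_complete} we may therefore
differentiate the asymptotics of the positions. The equation
$\dot\lambda_a=u_a\sinh\theta_a$ then gives those of the rapidities.

Finally, let $\xi_m=1$. Formula \eqref{Gram} still holds, and the vectors $E_c(t)$
with $c\neq m$ behave as before. By \eqref{sign} we have $E_m(t)=E_m-te_0$, where
$e_0\neq0$ is an isotropic vector fixed by $X$. The positivity of \eqref{thr} gives
$\ip{f}{e_0}\neq0$, and the poles of \eqref{key} at $\hl_a$ give $F_a\neq0$ for
$a<m$. By \eqref{Syl}, the Gram matrix of $e_{-1},\dots,e_{-(m-1)},e_0$ has the
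form \eqref{Cauchy} with $\hl_m=0$, so it is positive definite. Lemma
\ref{LEM_graded} with $s_m=t$ completes the proof.
\end{proof}

We can now classify the pure soliton systems of the van Diejen family.

\begin{THEOREM}
\label{THM_pure}
The following are equivalent:
\begin{itemize}
\item[(i)] $\hat S\leq0$;
\item[(ii)] the flow of the dual Hamiltonian $\hat H$ on $P$ is complete;
\item[(iii)] $L>1$ everywhere on $P$;
\item[(iv)] on every trajectory all the particles escape to infinity.
\end{itemize}
If these conditions hold, then $\Psi$ is an anti-symplectic analytic diffeomorphism
of $P$ onto itself, with inverse $\hat\Psi$. It is a global action-angle map for
$H$, and its inverse is one for $\hat H$. If they fail, then the numbers of bound
particles that occur are exactly $0,1,\dots,\min\{n,\lceil\phi_*/\mu\rceil\}$.
\end{THEOREM}

\begin{proof}
Each of the four conditions is equivalent to $\phi_*\leq0$. For (i) and (ii) this
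follows from the remarks after \eqref{norm} and from Theorem \ref{THM_complete}.
For (iii) and (iv) it follows from Theorems \ref{THM_aa} and \ref{THM_scatt}. When
the conditions hold, (iii) applies to both $\gamma$ and $\hat\gamma$, so
$P_0=\hat P_0=P$. The claims about $\Psi$ then follow from \eqref{Psi} and Theorem
\ref{THM_Lax}. The last assertion lists the values of $k$ with
$D_k\neq\emptyset$.
\end{proof}

\section{Discussion}
\label{SEC_disc}
Let us return to the systems of \cite{PG}. We first note that, for admissible
couplings, normalization does not change the spectrum of $L$. Indeed, the spectra
before and after normalization are conserved by the same flow. By \eqref{free} and
\eqref{asy} they agree on a non-empty open set, and so they agree everywhere by
analyticity.

Write $\mathsf L$ for the two-parameter Lax matrix of \cite{PG}, $\mathsf h$ for
the matrix in equation (6.4) of that paper, and $C_{j,l}=\delta_{j,-l}$. Pusztai
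and G\"orbe conjectured that $\mathsf h^{-1}\mathsf L\mathsf h^{-1}$ is a Lax
matrix for the three-parameter family, which in our notation is
\[
 \gamma=\half(\nu,\ \nu-\pi,\ \kappa+\pi,\ \kappa),\qquad \alpha=\hb=\pi/2,
 \qquad\sin\nu\neq0.
\]
Since $\mathsf h$ depends only on $|\sin\kappa|$, we take $\sin\kappa\geq0$. This
can be arranged by changing the signs of both $\nu$ and $\kappa$. Formulae
\eqref{z}--\eqref{N} give $N=\mathsf LC$ and
$\zeta_j=1+\ri\sin\kappa/\sinh2\lambda_j$, whence $T=-\ri C\mathsf h^{-2}$. So
$Y=C\mathsf h^{-2}\mathsf LC$ is conjugate to
$\mathsf h^{-1}\mathsf L\mathsf h^{-1}$, and Lemma \ref{LEM_res} and Theorem
\ref{THM_Lax} prove the conjecture. Here $S=-\frac14\sin\nu\sin\kappa$ and
$\hat S=0$. These systems therefore have complete flows exactly when
$\sin\nu\sin\kappa\geq0$, and they are then self-dual pure soliton systems. The
case $\kappa=0$ shows that $\mathsf L$ has simple spectrum without the assumption
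$\sin(2\mu-\nu)\neq0$ made in \cite{PG,P}.

The second conjecture concerns the spectral parameter dependent matrix in equation
(6.2) of \cite{PG}, whose eigenvalues were expected to be first integrals in
involution. After a diagonal conjugation, this matrix is
$c_1\mathsf L+c_2X\mathsf LX^{-1}$, where $c_1$ and $c_2$ depend only on $\mu$ and
the spectral parameter. For $\kappa=0$ we have
$Y=T\mathsf LT^{-1}=\mathsf L^{-1}$, so the matrix equals
$c_1Y^{-1}+c_2AYA^{-1}$. Every $Y$-twist merely conjugates it. Hence the
coefficients of its characteristic polynomial commute with all the $H_h$. On $P_0$
they are thus locally functions of $\hl$. So they are in involution there, and by
analyticity on $P$. This proves the second conjecture.

Two questions are not settled here. First, in the presence of bound states our
Darboux coordinates cover only the dense open union of the sets $P_k^\circ$. It
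would be useful to have explicit charts on its complement. Second, for
non-admissible couplings the matrix flow \eqref{proj} continues each trajectory
beyond its lifetime in $P$, but we have not constructed the corresponding
completion of the real phase space. Theorem \ref{THM_aa} suggests that it should be
obtained by attaching to $P$ the sectors with imaginary positions.

\end{document}
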